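\documentclass[a4paper,UKenglish,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\DG}{\mathrm{D}_G}
\newcommand{\DT}{\mathrm{D}_T}

\title{Fr\'echet Distance in Regular Tilings and Planar Graphs, Simplified}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Fr\'echet distance, regular tilings, planar graphs}

\begin{document}
\maketitle

\begin{abstract}
Van der Hoog, van der Horst, Rotenberg and Wulf [ESA'25] showed how to decide in $O((n+m)^{1.5}\log(n+m))$ time whether two simple paths with $n$ and $m$ vertices in a regular tiling have discrete Fr\'echet distance at most $\Delta$. Their proof uses a shifted super-tiling, an algorithm based on switching cells, and a black-box algorithm for separated one-dimensional curves.

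We give a short, self-contained proof of this theorem. We split the free-space matrix into quarters until the distance within a block is a function of the column plus a function of the row. One counting argument bounds the number of splits in all three tilings, and a constant number of range queries per boundary cell carries reachability across each remaining block. We also give a short proof of the accompanying lower bound, which rules out strongly subquadratic approximations with a factor below $1.25$ in unweighted planar graphs under the Orthogonal Vector Hypothesis.
\end{abstract}

\section{Introduction}

A person and a dog each follow a trajectory from start to end, and neither may step back. The Fr\'echet distance of the trajectories is the length of the shortest leash that allows this. Alt and Godau~\cite{AG} computed it for polygonal curves with $n$ and $m$ vertices in $\tilde O(nm)$ time. In the discrete variant both walkers jump from vertex to vertex, and the dynamic program of Eiter and Mannila~\cite{EM} takes $O(nm)$ time. Driemel, van der Hoog and Rotenberg~\cite{DHR} studied this variant for trajectories in a graph, where the leash follows shortest paths.

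\subparagraph{Conditional lower bounds.}
Bringmann~\cite{B} gave the first conditional near-quadratic lower bound for curves in the plane. Under the Orthogonal Vector Hypothesis (OVH), such a bound also holds for simple paths in weighted planar graphs~\cite{DHR}. Van der Hoog, van der Horst, Rotenberg and Wulf~\cite{HHRW} extended it to unweighted planar graphs and to all approximation factors below $1.25$. Conradi, van der Hoog, Uldahl and Rotenberg~\cite{CHUR} proved that exact computation is hard even for simple paths in the three-dimensional grid.

\subparagraph{Avoiding lower bounds in regular tilings.}
The main theorem of~\cite{HHRW} states that, for simple paths in the square, triangular or hexagonal tiling, the decision problem can be solved in $O((n+m)^{1.5}\log(n+m))$ time. Its proof shifts a coarser tiling until it cuts the paths only a few times, and classifies pairs of coarse faces as aligned or not. Aligned pairs are handled by enumerating switching cells and running an algorithm of Aronov et al.~\cite{AHKWW}. The other pairs have a separating vertex, which reduces them to separated one-dimensional curves. For these, the proof invokes the algorithms of Bringmann and K\"unnemann~\cite{BK} and of van der Horst, van Kreveld, Ophelders and Speckmann~\cite{HKOS}, which are substantial results in their own right.

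\subparagraph{Contribution.}
We reprove this theorem (Theorem~\ref{thm:upper}) using no tool beyond a balanced binary tree. There are two simplifications.

First, we cut the paths by index and recurse where necessary. Only $O(n+m)$ blocks of each size need to be split. This one fact replaces the super-tiling, the shifting argument, the separating vertices and the switching cells.

Second, we solve the one-dimensional problem directly. A four-query recurrence tells us how far one can travel from each boundary cell. Given these numbers, three more queries decide whether an exit cell is reachable. On our instances the queries can even be answered in constant time, which removes the logarithm from the theorem (Remark~\ref{rem:log}).

Independently of this, Section~\ref{sec:lower} gives a short proof of the lower bound of~\cite{HHRW}, without their preprocessing of the vectors. We do not treat their extensions to curves in the plane.

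Several ideas are inherited. It was observed in~\cite{HHRW} that the difficult pairs lie near the corners of a metric circle, where a simple path has little room. Recursive subdivision of the free space appears in~\cite{BKN,BDHR}. Greedy moves to prefix minima come from~\cite{BK,HKOS}, and~\cite{HKOS} intersects forests of forward and backward greedy paths. We also use a crossing argument, but never construct these paths. Related structural results are due to Brightwell and Winkler~\cite{BW}. Our reduction follows the scheme of~\cite{B} and takes its two hub vertices from~\cite{HHRW}.

\section{Preliminaries}

Let $P=(p_1,\dots,p_n)$ and $Q=(q_1,\dots,q_m)$ be paths in an unweighted graph $G$ with shortest-path metric $\dist$. Paths are always simple, and $P[i:i']$ denotes $(p_i,\dots,p_{i'})$. We call $(i,j)$ the \emph{cell} in column $i$ and row $j$, with row $1$ at the bottom. A \emph{monotone walk} is a sequence of cells in which every step increases each index by $0$ or $1$. The discrete Fr\'echet distance $\DG(P,Q)$ is the minimum, over monotone walks from $(1,1)$ to $(n,m)$, of the largest $\dist(p_i,q_j)$ on the walk.

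\subparagraph{Decision variant.}
Given $\Delta$, a cell $(i,j)$ of the \emph{free-space matrix} is \emph{free} if $\dist(p_i,q_j)\le\Delta$, and \emph{blocked} otherwise. A \emph{free walk} is a monotone walk of free cells, and $c$ \emph{reaches} $c'$ if a free walk leads from $c$ to $c'$. Thus $\DG(P,Q)\le\Delta$ exactly when $(1,1)$ reaches $(n,m)$. The possible steps form a plane graph on the cells. Hence, within a rectangle of cells, a monotone walk from the left side to the right side shares a cell with every monotone walk from the bottom to the top.

\subparagraph{Orthogonal vectors.}
Given $U,W\subseteq\{0,1\}^d$, the OV problem asks whether some $u\in U$ and $w\in W$ are orthogonal. We use OVH~\cite{W} in its unbalanced form: for all $\gamma,\delta>0$ there is an $\omega$ such that OV with $|W|=\lceil|U|^\gamma\rceil$ and $d=\lceil\omega\log|U|\rceil$ has no $O((|U||W|)^{1-\delta})$-time algorithm. This follows from the case $\gamma=1$ by splitting the sets into groups.

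\subparagraph{Regular tilings.}
Write $\|\cdot\|$ for the $L_1$ norm. We use the standard integer coordinates for the three regular tilings, in which $p$ and $q$ are adjacent exactly when $\|p-q\|=\lambda$:
\begin{center}
\begin{tabular}{llc}
tiling & vertex set & $\lambda$\\ \hline
square & $\Z^2$ & 1\\
triangular & points of $\Z^3$ with coordinate sum $0$ & 2\\
hexagonal & points of $\Z^3$ with coordinate sum $0$ or $1$ & 1
\end{tabular}
\end{center}
Projecting the last two along $(1,1,1)$ and scaling gives the usual drawings, so converting a vertex takes constant time. In all three tilings,
\begin{equation}\label{eq:dist}
\dist(p,q)=\|p-q\|/\lambda .
\end{equation}
To see this, it suffices to find for $p\ne q$ a neighbour of $p$ that is closer to $q$ by $\lambda$ in norm. For the square tiling this is clear. In the triangular tiling, $q-p$ has a positive and a negative coordinate, and we adjust both by one. In the hexagonal tiling, if $p$ has sum $0$ then $q-p$ has a positive coordinate, and we increment that coordinate of $p$. Sum $1$ is symmetric.

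\subparagraph{Range queries.}
A balanced binary tree over an array of length $k$, with subtree minima and maxima, can be built in $O(k)$ time. In $O(\log k)$ time it finds a minimum or maximum of any range. In the same time it finds the nearest entry, before or after a given index, that is above (or at most) a given value. We call all of these \emph{range queries}.

\section{A lower bound in unweighted planar graphs}\label{sec:lower}

\begin{theorem}[\cite{HHRW}]\label{thm:lower}
Fix $\gamma>0$ and $\delta\in(0,1)$. Unless OVH fails, no $O((nm)^{1-\delta})$-time algorithm approximates $\DG(P,Q)$ within a factor below $1.25$ for disjoint paths with $n$ and $m=\lceil n^\gamma\rceil$ vertices in an unweighted planar graph $G$.
\end{theorem}

A \emph{label} is a pair $(x,y)\in\{1,2,3,4\}^2$ with $|x-y|\le2$, written as two digits $xy$. A word of labels is \emph{smooth} if consecutive labels differ by at most one in each digit.

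\begin{lemma}\label{lem:labels}
From two smooth words we can build, in linear time, an unweighted planar graph with disjoint paths $P$ and $Q$ that spell these words, such that a vertex $xy$ of $P$ and a vertex $x'y'$ of $Q$ have distance $\min\{x+x',y+y'\}$.
\end{lemma}

\begin{proof}
Draw $P$ and $Q$ next to each other on a horizontal line, with a vertex $\alpha$ above and a vertex $\beta$ below. Join each vertex $xy$ to $\alpha$ by a new path of $x$ edges, and to $\beta$ by a new path of $y$ edges. The graph is planar. Give $\alpha$ potential $0$, give $\beta$ potential $2$, and give each vertex $xy$ potential $x$. Since the words are smooth and $|x-2|\le y$, the potential changes along each edge of $P$ or $Q$, and along each new path, by at most its length. So $xy$ has distance exactly $x$ from $\alpha$, and symmetrically $y$ from $\beta$. Every route from $P$ to $Q$ passes through $\alpha$ or $\beta$.
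\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $z_0=13$ and $z_1=23$. Products denote concatenation, and a superscript $+$ adds one to every digit. For $v\in\{0,1\}^d$ define
\[
H(v)=(22,31,22)\prod_{i=1}^d(z_{v_i},22,31,22),
\]
so that $z_{v_i}$ is at position $4i$. Given an OV instance, apply Lemma~\ref{lem:labels} to the smooth words
\begin{align*}
P&=\prod_{u\in U}\bigl(12,22,H(u)^+,22,21\bigr),\\
Q&=(11,22,33,34,33)\ \prod_{w\in W}\bigl(H(w),33\bigr)\ (43,33,22,11).
\end{align*}
The person walks on $P$ and the dog on $Q$. We claim that $\DG(P,Q)\le4$ if and only if there is an orthogonal pair.

Let $u$ and $w$ be orthogonal. The dog's label $11$ is within distance $4$ of all of $P$. The person's label $12$ is within distance $4$ of all of $Q$ except $43$, and $21$ is within distance $4$ of all of $Q$ except $34$. So the person can walk to the $12$ before $H(u)^+$, then the dog to the first $31$ of $H(w)$, and then the person to the first $42$ of $H(u)^+$. They pass coordinate $i$ as follows:
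\begin{align*}
w_i=0:&\quad (42,31),\ (42,22),\ (33,13),\ (z_{u_i}^+,13),\ (33,13),\ (42,22),\ (42,31),\\
u_i=0:&\quad (42,31),\ (33,31),\ (24,22),\ (24,z_{w_i}),\ (24,22),\ (33,31),\ (42,31).
\end{align*}
After coordinate $d$, the person walks to the next $21$, the dog walks to its end, and the person finishes. The distance never exceeds $4$.

Conversely, consider a traversal with distances at most $4$. When the dog is on $34$ the person is on a $12$, and when the dog is on $43$ the person is on a $21$. In between, the person crosses some $H(u)^+$ completely. All digits of this word are at least $2$, so meanwhile the dog avoids $33$, $34$ and $43$, and stays within a single $H(w)$.

Let $t$ be the dog's position in $H(w)$ minus the person's position in $H(u)^+$. Initially $t\ge0$, finally $t\le0$, and each step changes $t$ by at most one. If $t=\pm2$, the current labels have the form $(33,22)$, $(42,z_b)$ or $(z_b^+,31)$, all at distance $5$. Hence $|t|\le1$ throughout. If $u_i=1$, then position $4i$ of $H(u)^+$ has label $34$. While the person is there, the dog is on $22$ or on $z_{w_i}$. Both $22$ and $23$ have distance $5$ from $34$, so $w_i=0$. This proves the claim.

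Distances are integers, so any approximation with a factor below $5/4$ solves OV. The construction has size $O(d(|U|+|W|))$. Repeating a label does not change $\DG(P,Q)$, so we can pad to $m=\lceil n^\gamma\rceil$ with $nm\le|U||W|\,d^{O(1)}$. As $d$ is logarithmic, an $O((nm)^{1-\delta})$-time algorithm would contradict OVH.
\end{proof}

\section{Upper bound}\label{sec:upper}

This section proves the main theorem.

\begin{restatable}[\cite{HHRW}]{theorem}{upperbound}\label{thm:upper}
Let $P$ and $Q$ be paths with $n$ and $m$ vertices in a regular tiling $T$. For any given $\Delta\in\R$, we can decide whether $\DT(P,Q)\le\Delta$ in $O((n+m)^{1.5}\log(n+m))$ time.
\end{restatable}

The value $\DT(P,Q)$ is an integer between $\dist(p_1,q_1)$ and $\dist(p_1,q_1)+n+m$. Binary search therefore gives:

\begin{corollary}\label{cor:compute}
The distance $\DT(P,Q)$ can be computed in $O((n+m)^{1.5}\log^2(n+m))$ time.
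\end{corollary}

\subparagraph{Additional definitions.}
Assume $n,m\ge2$, since otherwise one scan suffices. Put $N=n+m$ and $\theta=\lambda\Delta$. By~\eqref{eq:dist}, the cell $(i,j)$ is free exactly when $\|p_i-q_j\|\le\theta$.

For a power of two $k$, the \emph{$k$-pieces} of $P$ are $P[1:k+1]$, $P[k+1:2k+1]$, and so on. The last piece may have fewer than $k$ edges. We cut $Q$ in the same way. A \emph{$k$-block} is the submatrix given by one $k$-piece of each path, so neighbouring blocks share a side. If $p,q$ are the first vertices of the two pieces and $p',q'$ are any of their vertices, then
\begin{equation}\label{eq:drift}
\|(p'-q')-(p-q)\|\le4k .
\end{equation}

\begin{definition}
A vector $v$ is \emph{$t$-critical} if $\bigl|\|v\|-\theta\bigr|\le t$ and some coordinate of $v$ has absolute value at most $t$. A $k$-block is \emph{critical} if $p-q$ is $4k$-critical, where $p,q$ are the first vertices of its pieces.
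\end{definition}

\subparagraph{Algorithm overview.}
An \emph{update} of a block is told which cells on its left and bottom sides are reachable from $(1,1)$. It reports the same information for the top and right sides. A walk from $(1,1)$ to a cell of the block enters on the left or bottom side and then stays inside, so an update only has to examine walks within the block. A $1$-block has four cells and is updated directly. For a $k$-block with $k\ge2$ there are two cases:
\begin{enumerate}
\item If the block is not critical, we update it in $O(k\log k)$ time.
\item If it is critical, we recursively update the at most four $k/2$-blocks that form it, column by column and from bottom to top.
\end{enumerate}

\subparagraph{Case 1: Blocks that are not critical.}
A \emph{sum matrix} is given by two sequences $a$ and $b$. Its cell $(x,y)$ is free exactly when $a_x+b_y\le\theta$.

\begin{lemma}\label{lem:sum}
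A $k$-block that is not critical is a sum matrix, whose sequences can be found in $O(k)$ time.
\end{lemma}

\begin{proof}
Let $v=p-q$. If $\bigl|\|v\|-\theta\bigr|>4k$, then by~\eqref{eq:drift} all cells are free or all are blocked, and we take $a_x=\|v\|$ and $b_y=0$. Otherwise every coordinate of $v$ exceeds $4k$ in absolute value. By~\eqref{eq:drift}, all differences $p'-q'$ then have the same sign vector $\sigma$ as $v$. So $\|p'-q'\|=\langle\sigma,p'\rangle+\langle-\sigma,q'\rangle$.
\end{proof}

The next two lemmas concern an arbitrary sum matrix with $O(k)$ columns and rows, numbered from $1$. The \emph{extent} of a free cell $c$ is the pair $(X(c),Y(c))$, where $X(c)$ is the last column and $Y(c)$ is the highest row in which $c$ reaches some cell.

\begin{lemma}\label{lem:extent}
The extents of all free cells in the first column of a sum matrix can be computed in $O(k\log k)$ time.
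\end{lemma}

\begin{proof}
Suppose that $(i,j),\dots,(i',j)$ are free and $a_{i'}=\min\{a_i,\dots,a_{i'}\}$. We call the move from $(i,j)$ to $(i',j)$ a \emph{slide}. A slide preserves the extent. Indeed, $(i,j)$ reaches $(i',j)$, and the map $(x,y)\mapsto(\max\{x,i'\},y)$ turns any free walk from $(i,j)$ into a free walk from $(i',j)$ that gets at least as far in both indices. The same holds for vertical slides, defined using $b$.

Treat the free cells $(1,s)$ from top to bottom. With four range queries, find
\begin{itemize}
\item the largest $f$ such that $(1,s),\dots,(f,s)$ are free, and an $i\in[1,f]$ minimising $a_i$;
\item the largest $g$ such that $(i,s),\dots,(i,g)$ are free, and a $j\in[s,g]$ minimising $b_j$.
\end{itemize}
Suppose $j>s$. The moves $(1,s)\to(i,s)\to(i,j)$ are slides. So is $(1,j)\to(i,j)$, because $b_j\le b_s$. Hence $(1,s)$ has the same extent as $(1,j)$, which we already know.

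Suppose $j=s$. We claim that the extent is $(f,g)$. The cells $(f,s)$ and $(i,g)$ are reached. Row $g+1$, if it exists, is blocked in column $i$. It is therefore blocked in columns $1,\dots,f$, and $b_{g+1}>b_s$. Column $f+1$, if it exists, is blocked in row $s$. It is therefore blocked in rows $s,\dots,g+1$, among which $b_s$ is smallest. So no free walk from $(1,s)$ leaves the rectangle $[1,f]\times[s,g]$.
\end{proof}

\begin{lemma}\label{lem:update}
Given a set of free \emph{sources} on the left and bottom sides of a sum matrix, we can find all cells on the top and right sides that they reach in $O(k\log k)$ time.
\end{lemma}

\begin{proof}
Exchanging $a$ and $b$ transposes the matrix, so it is enough to handle the sources on the left side. For a free cell $(x,y)$ on the top or right side, let
\begin{itemize}
\item $\ell$ be the lowest row that contains a cell reaching $(x,y)$, and
\item $h$ be the highest row $h\le y$ that is free in all of the columns $1,\dots,x$ ($h=0$ if there is none).
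\end{itemize}
Reversing both sequences reverses all walks. So Lemma~\ref{lem:extent}, applied to the reversed matrix and to its transpose, yields $\ell$ for all these cells. Each $h$ takes two range queries, as it is the last index up to $y$ with $b_h\le\theta-\max\{a_1,\dots,a_x\}$. We claim that for every free cell $(1,s)$,
\begin{equation}\label{eq:criterion}
(1,s)\text{ reaches }(x,y)\quad\Longleftrightarrow\quad \ell\le s\le h\ \text{ and }\ X(1,s)\ge x .
\end{equation}

If a free walk joins the two cells, then $\ell\le s$ and $X(1,s)\ge x$. The walk visits each of the columns $1,\dots,x$ in one of the rows $s,\dots,y$. Among these rows, one with the smallest value of $b$ is thus free in all those columns, and so $s\le h$.

Conversely, assume the right-hand side. Follow a free walk from $(1,s)$ until it arrives in column $x$. If it meets row $h$ on the way, continue along row $h$ instead. Since $s\le h\le y$, the resulting free walk crosses the rectangle $[1,x]\times[s,y]$ from left to right. Since $\ell\le s$, the final part of some free walk to $(x,y)$ crosses this rectangle from bottom to top. The two walks share a cell, and switching there from the first to the second proves~\eqref{eq:criterion}.

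Now store $X(1,s)$ at index $s$ of an array if $(1,s)$ is a source, and store $0$ otherwise. By~\eqref{eq:criterion}, a source on the left side reaches $(x,y)$ exactly when $\ell\le h$ and the maximum over $[\ell,h]$ is at least $x$. This is one more range query.
\end{proof}

\subparagraph{Case 2: Critical blocks.}
It remains to bound how often we recurse. Only here do we use that $Q$ is simple.

\begin{lemma}\label{lem:count}
For every $k\le N$ there are $O(N)$ critical $k$-blocks.
\end{lemma}

\begin{proof}
For $t\ge1$, only $O(t^2)$ differences of vertices are $t$-critical. To see this, let $v$ be one, and say $|v_1|\le t$. In $\Z^2$ it follows that $|v_2|=\theta\pm O(t)$. In $\Z^3$ we have $|v_1+v_2+v_3|\le1$. So $|v_2|$ and $|v_3|$ differ by at most $t+1$, while their sum is within $2t$ of $\theta$, and hence $|v_2|=\theta/2\pm O(t)$. Either way there are $O(t)$ choices for $v_1$, $O(t)$ for $v_2$, and then at most three for $v$.

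Fix a $k$-piece of $P$ with first vertex $p$. If it forms a critical block with a piece of $Q$, then by~\eqref{eq:drift} the vector $p-q'$ is $8k$-critical for every vertex $q'$ of that piece. The tiling has only $O(k^2)$ such vertices $q'$. Since $Q$ is simple, each lies in at most two of its pieces, and all pieces but the last have more than $k$ vertices. So the fixed piece of $P$ takes part in $O(k)$ critical blocks. There are $O(N/k)$ pieces of $P$.
\end{proof}

The two cases together give the theorem.

\upperbound*

\begin{proof}
Let $K$ be the smallest power of two with $K\ge\sqrt N$. Find the reachable cells in the first row and the first column by a scan. Then update all $K$-blocks, column by column and from bottom to top. In this order, and likewise within the recursion, the left and bottom sides of each block are known when its turn comes. The last update tells us whether $(n,m)$ is reachable.

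We update $O((N/K)^2)=O(N)$ blocks of size $K$. For $k<K$, we update at most four $k$-blocks per critical $2k$-block, which is again $O(N)$ by Lemma~\ref{lem:count}. Apart from its recursive calls, an update of a $k$-block takes $O(k\log N)$ time: in Case~1 by Lemmas~\ref{lem:sum} and~\ref{lem:update}, and in Case~2 because it only tests criticality and copies sides. The total time is
\[
\sum_{k=1,2,4,\dots,K}O(Nk\log N)=O(NK\log N)=O(N^{1.5}\log N).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:log}
The logarithm comes only from range queries, and it can be removed on a word RAM. Range minima and maxima take constant time after linear preprocessing~\cite{BF}. The other queries, for $f$, $g$ and $h$, check a starting entry and then look for the nearest entry on the other side of a threshold $\tau$, which we round down to an integer. The sequences of Lemma~\ref{lem:sum} consist of integers, and consecutive entries differ by at most $2$. The entry we seek therefore has a value in $\{\tau-1,\tau,\tau+1,\tau+2\}$. Sweep over the starting indices against the direction of search, and keep the most recent position of each of the $O(k)$ values in a table. Each query then takes two lookups. This gives $O(N^{1.5})$ time in Theorem~\ref{thm:upper} and $O(N^{1.5}\log N)$ time in Corollary~\ref{cor:compute}.
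\end{remark}

\begin{thebibliography}{99}

\bibitem{AG}
H.~Alt and M.~Godau.
Computing the Fr\'echet distance between two polygonal curves.
\emph{Int. J. Comput. Geom. Appl.}, 5:75--91, 1995.

\bibitem{AHKWW}
B.~Aronov, S.~Har-Peled, C.~Knauer, Y.~Wang, and C.~Wenk.
Fr\'echet distance for curves, revisited.
In \emph{ESA}, 2006.

\bibitem{BF}
M.~A. Bender and M.~Farach-Colton.
The LCA problem revisited.
In \emph{LATIN}, 2000.

\bibitem{BDHR}
L.~Blank, A.~Driemel, S.~Har-Peled, and M.~Richter.
The quick dog jumps the log.
arXiv:2607.09917, 2026.

\bibitem{BW}
G.~Brightwell and P.~Winkler.
Submodular percolation.
\emph{SIAM J. Discrete Math.}, 23, 2009.

\bibitem{B}
K.~Bringmann.
Why walking the dog takes time: Fr\'echet distance has no strongly subquadratic algorithms unless SETH fails.
In \emph{FOCS}, 2014.

\bibitem{BK}
K.~Bringmann and M.~K\"unnemann.
Improved approximation for Fr\'echet distance on $c$-packed curves matching conditional lower bounds.
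\emph{Int. J. Comput. Geom. Appl.}, 27, 2017. arXiv:1408.1340.

\bibitem{BKN}
K.~Bringmann, M.~K\"unnemann, and A.~Nusser.
Walking the dog fast in practice: Algorithm engineering of the Fr\'echet distance.
In \emph{SoCG}, 2019.

\bibitem{CHUR}
J.~Conradi, I.~van der Hoog, F.~Uldahl, and E.~Rotenberg.
Tight Fr\'echet bounds for $\lambda$-low-density curves.
arXiv:2604.24135, 2026.

\bibitem{DHR}
A.~Driemel, I.~van der Hoog, and E.~Rotenberg.
On the discrete Fr\'echet distance in a graph.
In \emph{SoCG}, 2022. arXiv:2201.02121.

\bibitem{EM}
T.~Eiter and H.~Mannila.
Computing discrete Fr\'echet distance.
Technical Report CD-TR 94/64, TU Vienna, 1994.

\bibitem{HHRW}
I.~van der Hoog, T.~van der Horst, E.~Rotenberg, and L.~Wulf.
Fr\'echet distance in unweighted planar graphs.
In \emph{ESA}, LIPIcs 351, article 24, 2025. arXiv:2504.17342.

\bibitem{HKOS}
T.~van der Horst, M.~van Kreveld, T.~Ophelders, and B.~Speckmann.
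The geodesic Fr\'echet distance between two curves bounding a simple polygon.
In \emph{ESA}, LIPIcs 351, article 35, 2025. arXiv:2501.03834.

\bibitem{W}
R.~Williams.
A new algorithm for optimal 2-constraint satisfaction and its implications.
\emph{Theoret. Comput. Sci.}, 348:357--365, 2005.

\end{thebibliography}

\end{document}
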